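\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pR}{\mathcal{R}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\init}{\mathsf{in}}
\newcommand{\sing}{\mathsf{sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Smooth and singular realization spaces]{Short proofs for smooth and singular matroid realization spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corey and Luber proved, with computer assistance, that complex realization spaces of rank $3$ matroids are smooth on at most $11$ elements and can be singular on any larger number. We give a short proof by hand of the singularity statement, and of its consequence that the open Grassmannian $\Gr^{\circ}(d,n)$ is not sch\"on for all but finitely many pairs with $3\leq d\leq n-3$. We also give a numerical criterion for smoothness. It settles rank $3$ on at most $9$ elements and rank $4$ on at most $8$ elements without enumerating matroids. We do not reprove smoothness in rank $3$ on $10$ or $11$ elements.
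\end{abstract}

\maketitle

\section{Introduction}

The realization space $\pR(\sQ)$ of a matroid $\sQ$ is the moduli scheme of complex hyperplane arrangements with matroid $\sQ$. Every singularity type defined over $\Z$ occurs on such a space, already in rank $3$ \cite{Mnev,Vakil}. Corey and Luber \cite[Theorems~1.1 and~1.2]{CL} found where the singularities begin: in rank $3$ there are none on at most $11$ elements, and there are nodes on $n$ elements for every $n\geq 12$.

Smoothness for $n\leq 8$ was established earlier in \cite{Corey,CL38}, and arrangements of up to nine lines were classified by case analysis in \cite{NY,Ye}. For $9\leq n\leq 11$, the proof in \cite{CL} runs an elimination algorithm over a database of matroids. The singular example and the presentation of its coordinate ring were also obtained by computer. These examples have since been applied to Ziegler pairs \cite{KLP}, but we know of no other proof of either theorem.

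We reprove the singular half of this result in full and the smooth half in part, with no use of a computer.

\begin{theorem}\label{thm:singular}
For $d\geq 3$ and $n\geq d+9$, there is a rank $d$ matroid on $n$ elements whose realization space has nodal singularities. In particular, this holds in rank $3$ for all $n\geq 12$.
\end{theorem}

\begin{theorem}\label{thm:smooth}
The realization space of a $\C$-realizable matroid is smooth if the matroid has rank $3$ and at most $9$ elements, or rank $4$ and at most $8$ elements.
\end{theorem}

\noindent Theorem \ref{thm:smooth} falls short of \cite[Theorems~1.1 and~1.3]{CL}, which also cover $(d,n)=(3,10)$, $(3,11)$ and $(4,9)$. Thus the assertion that $12$ is the \emph{least} possible size in rank $3$ still depends on the computation in \cite{CL}.

For Theorem \ref{thm:singular} we use the matroid discovered by Corey and Luber, in coordinates that respect its symmetry of order three. Its equations become the cyclic recursion $u_{i+1}=su_i$, which closes up exactly when $(s^3-1)u_0=0$. Checking that the nodes are realizations comes down to comparing eight numbers. For Theorem \ref{thm:smooth} we give each hyperplane the weight $d/n$. In the stated range this makes the blown-up arrangement a log Calabi--Yau pair, and such pairs are unobstructed by a theorem of Katzarkov, Kontsevich and Pantev \cite{KKP}.

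The main application in \cite{CL} concerns the locus $\Gr^{\circ}(d,n)$ in the Grassmannian where no Pl\"ucker coordinate vanishes, and its torus quotient $\pR(d,n)$. A subvariety of a torus is \emph{sch\"on} if it has no singular initial degeneration. We recover \cite[Theorem~1.4]{CL}, with the same finite set of excluded pairs.

\begin{theorem}\label{thm:schoen}
For $d\geq 3$ and $n\geq d+9$, neither $\Gr^{\circ}(d,n)$ nor $\pR(d,n)$ is sch\"on.
\end{theorem}

\noindent As in \cite{CL}, we degenerate along a corank vector. We then identify the degeneration with an open subset of a normal cone. This replaces the matroid subdivisions, inverse limits and explicit power series lifts of the original proof.

\subsection*{Notation and conventions}
We work over $\C$, and follow \cite{Oxley} for matroid theory. A \emph{$(d,n)$--matroid} $\sQ$ has rank $d$ and ground set $[n]=\{1,\dots,n\}$. Its rank function is $\rho$ and its dual is $\sQ^{\vee}$. A \emph{connected flat} is a nonempty proper flat $F$ such that $\sQ_{|F}$ is connected. A \emph{nodal singularity} is a point with completed local ring $\C[[x,y,z_1,\dots,z_k]]/(xy)$ for some $k\geq 0$. An \emph{Artin ring} is a finite-dimensional local $\C$-algebra, and $\dim$ of a module means its dimension over $\C$.

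\section{Background}

\subsection{Matroid strata and realization spaces}
Let $\sQ$ be a $(d,n)$--matroid. Denote by $\Mat(\sQ)$ the scheme of $d\times n$ matrices $(v_1,\dots,v_n)$ whose maximal minors are zero on the nonbases of $\sQ$ and invertible on the bases. The \emph{matroid stratum} $\Gr(\sQ)\subset\Gr(d,n)$ is its quotient by $\mathsf{GL}_d$, and $\pR(\sQ)$ is the further quotient by scaling of columns.

Both quotients have slices. If $[d]$ is a basis, then $\Gr(\sQ)$ is the subscheme of matrices $[\,I\,|\,Y\,]$. The nonzero entries of $Y$ are the edges of a bipartite graph, and $\pR(\sQ)$ is obtained by setting the entries on a spanning forest equal to $1$. The forest is a tree when $\sQ$ is connected. Hence
\[
\Mat(\sQ)\cong \mathsf{GL}_d\times \Gr(\sQ),\qquad \Gr(\sQ)\cong \pR(\sQ)\times(\text{a torus}),
\]
and if one of the three schemes is smooth, so are the others.

\begin{lemma}\label{lem:cramer}
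Let $(v_1,\dots,v_n)$ be a point of $\Mat(\sQ)$ with values in a ring $A$. If $B$ is a basis of a flat $F$, then each $v_i$ with $i\in F$ is an $A$-linear combination of the $v_b$ with $b\in B$.
\end{lemma}

\begin{proof}
Extend $B$ to a basis of $\sQ$ and expand $v_i$ by Cramer's rule. The coefficients outside $B$ are multiples of nonbasis minors.
\end{proof}

\subsection{Deformations of pairs}
This subsection is needed only for Theorem \ref{thm:smooth}. Let $X$ be a smooth projective variety and $D=\sum D_j$ a simple normal crossing divisor. A \emph{deformation} of $(X,D)$ over an Artin ring $A$ is a flat deformation $X_A$ with effective Cartier divisors $D_{j,A}$ restricting to the $D_j$. The following form of the Bogomolov--Tian--Todorov theorem is contained in \cite[\S4.3]{KKP}; see also \cite[\S6]{Cao}. We recall the standard $T^1$-lifting argument.

\begin{theorem}\label{thm:KKP}
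Suppose that $H^1(X,\cO_X)=0$ and $-K_X\sim_{\Q}\sum c_jD_j$ with $c_j\in[0,1]\cap\Q$. Then each deformation of $(X,D)$ over $A$ extends along every surjection $A'\to A$ of Artin rings.
\end{theorem}

\begin{proof}
Set $m=\dim X$ and $b_j=1-c_j$. Given a deformation, let $L$ be the inverse of $\Omega^m_{X_A/A}(\log D_A)$. Since $H^1(X,\cO_X)=0$, a line bundle on $X_A$ is determined by its restriction to $X$. So $L^{N}\cong\cO(-\sum Nb_jD_{j,A})$ for some $N>0$. Declaring the $N$-th roots of the rational section $1$ to be flat gives $L$ a logarithmic connection with residues $b_j$, and hence a complex
\[
C_A^{\bullet}=\Omega^{\bullet}_{X_A/A}(\log D_A)\otimes L .
\]
On $X\setminus D$ its flat sections are $\mathbb{V}\otimes A$, where $\mathbb{V}$ is the local system obtained for $A=\C$.

Let $D'$ be the union of the $D_j$ with $b_j>0$. In local analytic coordinates $z_j$ defining the $D_{j,A}$, the differential is $d+\sum b_j\,dz_j/z_j$. Thus $C_A^{\bullet}$ is exact along $D'$, and on $X\setminus D'$ it is the derived direct image of $\mathbb{V}\otimes A$, by the logarithmic Poincar\'e lemma. It follows that $\mathbb{H}^*(C_A^{\bullet})\cong\mathbb{H}^*(C_{\C}^{\bullet})\otimes A$. The Hodge spectral sequence and a composition series of $A$ now give
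\[
\dim A\cdot\dim\mathbb{H}^*(C_{\C}^{\bullet})\ \leq\ \sum_{p,q}\dim H^q(C_A^p)\ \leq\ \dim A\cdot\sum_{p,q}\dim H^q(C^p_{\C}).
\]
The outer terms agree, because the spectral sequence of $C_{\C}^{\bullet}$ degenerates at $E_1$ when the $b_j$ lie in $[0,1]$ \cite[Theorem~3.2]{EV}. So each $H^q(C^p_A)$ has the largest possible dimension, and therefore surjects onto $H^q(C^p_{A/J})$ for every proper ideal $J$. As $C_A^{m-1}=T_{X_A/A}(-\log D_A)$, the case $(p,q)=(m-1,1)$ is the $T^1$-lifting property. This implies unobstructedness by the theorem of Ran and Kawamata; see \cite{FM}.
\end{proof}

\section{Basic operations and a smoothness criterion}

We first record how the standard matroid operations affect strata; compare \cite[\S3]{CL}. The \emph{free extension} $\sQ^+$ of a $(d,n)$--matroid $\sQ$ has as bases those of $\sQ$ and the sets $\lambda\cup\{n+1\}$ with $\lambda$ independent of size $d-1$. The \emph{free coextension} is $((\sQ^{\vee})^+)^{\vee}$.

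\begin{proposition}\label{prop:operations}
\leavevmode
\begin{enumerate}
\item We have $\pR(\sQ^{\vee})\cong\pR(\sQ)$ and $\Gr(\sQ_1\oplus\sQ_2)\cong\Gr(\sQ_1)\times\Gr(\sQ_2)$.
\item If $i$ is parallel to another element, then $\Mat(\sQ)\cong\Mat(\sQ\setminus i)\times\mathbb{G}_m$.
\item If $\sQ$ is connected of rank $d\geq 1$, then $\pR(\sQ^+)$ is an open subscheme of $\pR(\sQ)\times\mathbb{A}^{d-1}$ that surjects onto $\pR(\sQ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The isomorphisms in (1) are given by $[\,I\,|\,Y\,]\mapsto[\,Y^T\,|\,I\,]$ and by block diagonal matrices. Statement (2) follows from Lemma \ref{lem:cramer}.

For (3), append a column $v$ with first entry $1$. If $\lambda$ is a dependent set of size $d-1$, then the linear form $\det(v_{\lambda},-)$ vanishes on all the old columns, and hence is zero. So $v$ is subject to no equations. Over each closed point, it only has to avoid finitely many hyperplanes.
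\end{proof}

Call a realizable matroid \emph{minimally singular} if its realization space is singular while those of its proper minors are smooth. Every matroid with a singular realization space has such a minor.

\begin{corollary}\label{cor:minimal}
A minimally singular $(d,n)$--matroid $\sQ$ is simple and connected, has $d\geq3$, and has a minimally singular dual. Each connected flat $F$ of rank $k\geq2$ satisfies
\begin{equation}\label{eq:size}
k+1\leq |F|\leq n-d+k-2.
\end{equation}
\end{corollary}

\begin{proof}
A simple matroid of rank at most $2$ is uniform, so its stratum is open in the Grassmannian. With Proposition \ref{prop:operations}, this proves the first sentence. The lower bound holds because $F$ is dependent. The complement $G$ of $F$ has rank $|G|-d+k$ in $\sQ^{\vee}$. Thus $G$ is dependent in the simple matroid $\sQ^{\vee}$, so this rank is at least $2$. This is the upper bound.
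\end{proof}

For $a\in\Q^n$ and $F\subset[n]$, write $a(F)=\sum_{i\in F}a_i$.

\begin{proposition}\label{prop:weights}
Let $\sQ$ be a simple, connected and realizable $(d,n)$--matroid with $d\in\{3,4\}$. Suppose there is an $a\in\Q^n$ with $a([n])=d$ such that
\begin{equation}\label{eq:weights}
\rho(F)-1\leq a(F)\leq\rho(F)\qquad\text{for every connected flat }F.
\end{equation}
Then $\pR(\sQ)$ is smooth.
\end{proposition}

\noindent The upper bounds are the familiar condition for a weighted arrangement to be log canonical \cite{Alexeev}. The lower bounds keep the boundary effective after blowing up. The passage from a configuration to deformations of a blow-up is also used, for the opposite purpose, in \cite{Vakil}.

\begin{proof}[Proof of Proposition \ref{prop:weights}]
Let $A'\to A$ be a surjection of Artin rings and $(v_1,\dots,v_n)$ an $A$-point of $\Mat(\sQ)$. It suffices to lift this point to $A'$.

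\medskip
\noindent\emph{Step 1: from the matrix to a pair.} View the $v_i$ as linear forms on $\P^{d-1}_A$. By Lemma \ref{lem:cramer}, the forms indexed by a flat $F$ cut out a linear subspace of codimension $\rho(F)$, smooth over $A$. Blow up the disjoint sections given by the connected flats of rank $d-1$. If $d=4$, then blow up the strict transforms of the lines given by the connected flats of rank $2$. These are disjoint, since a rank $3$ flat containing two such flats is connected.

We obtain a smooth $A$-scheme $X_A$ with a divisor $D_{F,A}$ for each connected flat $F$. It is exceptional if $\rho(F)\geq 2$, and the strict transform of a hyperplane otherwise. On $X_A$,
\begin{equation}\label{eq:div}
\operatorname{div}(v_i)=\sum_{F\ni i}D_{F,A}.
\end{equation}
The closed fiber $(X,D)$ is the minimal wonderful model of the arrangement, so $D$ has simple normal crossings \cite{DP}. Let $H$ be the pullback of the hyperplane class to $X$. As on $\P^{d-1}$, we have $H^1(X,\cO_X)=H^1(X,\cO_X(H))=0$.

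\medskip
\noindent\emph{Step 2: lifting the pair.} We have $K_X=-dH+\sum_F(\rho(F)-1)D_F$, while \eqref{eq:div} gives $dH\sim_{\Q}\sum_Fa(F)D_F$. Therefore
\[
-K_X\sim_{\Q}\sum_F\bigl(a(F)-\rho(F)+1\bigr)D_F .
\]
By \eqref{eq:weights} the coefficients lie in $[0,1]$. So $(X_A,D_A)$ extends to a deformation $(X_{A'},D_{A'})$ by Theorem \ref{thm:KKP}.

\medskip
\noindent\emph{Step 3: from the pair to a matrix.} Since $H^1(X,\cO_X)=0$, the $n$ divisors $\sum_{F\ni i}D_{F,A'}$ are cut out by sections $v_i'$ of a single line bundle $\cH$. Since $H^1(X,\cO_X(H))=0$, the $A'$-module $H^0(\cH)$ is free of rank $d$ and reduces to the module of linear forms on $\P_A^{d-1}$. After scaling by units, $v_i'$ lifts $v_i$. In particular, the basis minors of $(v'_1,\dots,v'_n)$ are invertible.

Let $F$ be a connected flat. The $v_i'$ with $i\in F$ lie in $M=H^0(\cH(-D_{F,A'}))$, and
\[
\dim M\leq h^0(X,\cO_X(H-D_F))\cdot\dim A'=\rho(F)\dim A'.
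\]
Those indexed by a basis of $F$ span a free submodule of exactly this dimension. Hence $M$ is free of rank $\rho(F)$. Finally, each nonbasis contains a circuit $\gamma$ whose closure is a connected flat of rank $|\gamma|-1$. So $\bigwedge_{i\in\gamma}v_i'=0$, and all nonbasis minors vanish.
\end{proof}

\section{Rank 3 matroids}

\subsection{Matroids on 9 or fewer elements}

\begin{proposition}\label{prop:39}
For $n\leq 9$, every realizable $(3,n)$--matroid has a smooth realization space.
\end{proposition}

\begin{proof}
Otherwise there is a minimally singular $(3,n)$--matroid with $n\leq9$. Set $a_i=3/n$. Then \eqref{eq:weights} is clear for flats of rank $1$. For a connected flat $F$ of rank $2$, Formula \eqref{eq:size} gives
\[
1\leq \tfrac9n\leq a(F)\leq 3-\tfrac9n\leq 2.
\]
This contradicts Proposition \ref{prop:weights}.
\end{proof}

\subsection{Matroids on 12 or more elements}
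A \emph{line} is a rank $2$ flat with at least three elements. Let $\sQ_{\sing}$ be the simple rank $3$ matroid on the elements $e_i,p_i,q_i,r_i$, for $i\in\Z/3$, with lines
\begin{equation}\label{eq:lines}
\{e_{i+1},e_{i+2},p_i,q_i\},\quad \{e_i,q_i,r_i\},\quad \{q_i,p_{i+1},p_{i+2}\},\quad \{p_i,r_{i+1},r_{i+2}\}.
\end{equation}
This is the matroid of \cite[\S4.2]{CL}, where the triples $e,p,q,r$ are labeled $(5,2,1)$, $(8,3,4)$, $(6,7,9)$, $(10,11,12)$.

\begin{theorem}\label{thm:12}
The scheme $\pR(\sQ_{\sing})$ is isomorphic to an open subscheme of the plane curve
\[
(s^2+s+1)\,u=0
\]
that contains both nodes. In particular, it has three irreducible components and two nodes.
\end{theorem}

\begin{proof}
\emph{The equations.} Take $e_0,e_1,e_2$ to be the standard basis. After scaling columns, the first two families in \eqref{eq:lines} say exactly that
\[
p_i=e_{i+1}+\alpha_ie_{i+2},\qquad q_i=e_{i+1}+\beta_ie_{i+2},\qquad r_i=q_i+x_ie_i,
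\]
where the $\alpha_i$ and $\beta_i$ are units. Set $s=\alpha_0\alpha_1\alpha_2$ and $y_i=\alpha_{i-1}x_i$. The remaining freedom is the diagonal torus of $\mathsf{PGL}_3$. It fixes $s$ and the $y_i$, and acts simply transitively on the triples $\alpha$ with product $s$.

For points on the three sides of the coordinate triangle we have Menelaus' formula
\begin{equation}\label{eq:menelaus}
\det(e_1+t_0e_2,\ e_2+t_1e_0,\ e_0+t_2e_1)=1+t_0t_1t_2.
\end{equation}
So the third family in \eqref{eq:lines} says that $\beta_i=-\alpha_i/s$. The fourth is the vanishing of
\begin{align*}
s\det(p_i,r_{i+1},r_{i+2})&=s\,(1+\alpha_i\beta_{i+1}\beta_{i+2}-\beta_{i+1}x_{i+2}-\alpha_ix_{i+1})\\
&=y_{i+2}-sy_{i+1}+s+1.
\end{align*}
The basis minor $\det(q_0,q_1,q_2)=1-s^{-2}$ is a unit, so we may set $c=(s+1)/(s-1)$ and $u_i=y_i-c$. The three equations become
\[
u_1=su_0,\qquad u_2=su_1,\qquad u_0=su_2.
\]
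Eliminating $u_1$ and $u_2$ leaves $(s^3-1)u_0=0$. As $s-1$ is a unit, $\pR(\sQ_{\sing})$ is the open subscheme of the stated curve, with $u=u_0$, on which $s\neq 0,1$ and no basis minor vanishes.

\medskip
\noindent\emph{The nodes.} Let $s^2+s+1=0$ and $u=0$. We must show that the twelve points are distinct and have no collinearities beyond \eqref{eq:lines}. The nine points $e_i,p_i,q_i$ lie on the coordinate triangle, and they are distinct because $s\neq-1$. A collinear triple of them that is not contained in a side consists of $p_i$ or $q_i$ for each $i$. If $k$ of the three are $q$'s, then \eqref{eq:menelaus} equals $1+s(-1/s)^k$, which vanishes only for $k=1$.

Shifting the indices preserves $s$ and $y_0=y_1=y_2$, so it is induced by a projective transformation. Thus it remains to consider the lines through $r_0$. Normalize $\alpha=(-s,-1,1)$. Then $r_0=(c,1,1)$ is not on the triangle, and the lines through it are the level sets of $\phi(z)=(z_0-cz_1)/(z_0-cz_2)$. Using $1+s^2=-s$, we find the following values.
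{\small
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccccc}
 & e_2 & q_2 & p_1 & e_0 & p_0 & p_2 & q_1 & e_1\\ \hline
z & (0,0,1) & (s,-1,0) & (-1,0,1) & (1,0,0) & (0,1,-s) & (1,1,0) & (1,0,s) & (0,1,0)\\
\phi & 0 & \frac{1}{1-s} & \frac{s-1}{2s} & 1 & -\frac1s & \frac{2}{1-s} & \frac{s-1}{s} & \infty\\
|\phi|^2 & 0 & \frac13 & \frac34 & 1 & 1 & \frac43 & 3 & \infty
\end{array}
\]
}
Since $-1/s\neq1$, these eight points lie on eight different lines through $r_0$. In particular $r_0$ lies on neither $e_1q_1$ nor $e_2q_2$, so $r_0\neq r_1,r_2$. By \eqref{eq:lines}, the remaining points $q_0,r_1,r_2$ lie on the lines joining $r_0$ to $e_0,p_2,p_1$, respectively. Hence $r_0$ is in exactly the three prescribed collinear triples.
\end{proof}

For $d\geq3$ and $n\geq d+9$, let $\sQ_{d,n}$ be obtained from $\sQ_{\sing}$ by $d-3$ free coextensions and $n-d-9$ free extensions, as in \cite{CL}.

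\begin{proof}[Proof of Theorem \ref{thm:singular}]
The matroid $\sQ_{\sing}$ is connected, and both operations preserve connectedness. By Proposition \ref{prop:operations}, $\pR(\sQ_{d,n})$ is an open subscheme of some $\pR(\sQ_{\sing})\times\mathbb{A}^k$ that surjects onto $\pR(\sQ_{\sing})$. Now apply Theorem \ref{thm:12}.
\end{proof}

\section{Rank 4 matroids}

\begin{proposition}\label{prop:48}
For $n\leq8$, every realizable $(4,n)$--matroid has a smooth realization space.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:minimal} and Proposition \ref{prop:39}, a minimally singular minor and its dual would both have rank at least $4$. So the minor would be a $(4,8)$--matroid. Set $a_i=1/2$. For a connected flat $F$ of rank $k\in\{2,3\}$, Formula \eqref{eq:size} gives
\[
k-1\leq\tfrac{k+1}{2}\leq a(F)\leq\tfrac{k+2}{2}\leq k.
\]
This contradicts Proposition \ref{prop:weights}.
\end{proof}

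\noindent Together, Propositions \ref{prop:39} and \ref{prop:48} prove Theorem \ref{thm:smooth}.

\section{Singular initial degenerations}

Given weights $\sw$ on the coordinates of a torus, the \emph{initial form} of a Laurent polynomial is the sum of its terms of least weight. The \emph{initial degeneration} $\init_{\sw}X$ of a closed subvariety $X$ is the subscheme of the torus cut out by the initial forms of the elements of its ideal.

Let $\sQ$ be a realizable $(d,n)$--matroid. Give the Pl\"ucker coordinate $\Delta_{\lambda}$ the weight $\sw_\lambda=0$ if $\lambda$ is a basis of $\sQ$, and $\sw_\lambda=1$ otherwise. This is the corank vector of $\sQ$ when the following condition holds:
\begin{equation}\label{eq:corank}
\rho(\lambda)\geq d-1\quad\text{for every $d$-element set }\lambda.
\end{equation}

\begin{proposition}\label{prop:cone}
If $\sQ$ satisfies \eqref{eq:corank} and $\Gr(\sQ)$ has a nodal singularity $z$, then $\init_{\sw}\Gr^{\circ}(d,n)$ is singular.
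\end{proposition}

\begin{proof}
Set one basis coordinate equal to $1$, and let $S$ be the polynomial ring in the other Pl\"ucker coordinates, with the basis coordinates inverted. The locus in $\Gr(d,n)$ where all basis coordinates are nonzero is a smooth affine variety $W=\operatorname{Spec}(S/J)$. The nonbasis coordinates $\Delta_{\mu}$ generate the ideal $I$ of $\Gr(\sQ)$ in $W$. The weight of a monomial is its degree in the $\Delta_{\mu}$, so
\[
S/\init_{\sw}J\ \cong\ \bigoplus_{k\geq0}I^k/I^{k+1}.
\]
Taking initial forms commutes with multiplication by monomials. Hence $\init_{\sw}\Gr^{\circ}(d,n)$ is the open subscheme of the normal cone of $\Gr(\sQ)$ in $W$ on which the classes of the $\Delta_{\mu}$ in $I/I^2$ are all nonzero.

A nodal singularity is a complete intersection, so near $z$ the ideal $I$ is generated by a regular sequence \cite[Theorem~21.2]{Matsumura}. There the normal cone is a vector bundle over $\Gr(\sQ)$. It is therefore singular along the whole fiber $(I/\mathfrak{m}_zI)^{\vee}$, where $\mathfrak{m}_z$ is the ideal of $z$ in $W$.

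By \eqref{eq:corank}, in a matrix representing $z$ the square submatrix indexed by a nonbasis $\mu$ has corank $1$. The determinant has nonzero differential at such a matrix. So $\Delta_{\mu}\notin\mathfrak{m}_z^2$, and in particular $\Delta_{\mu}\notin\mathfrak{m}_zI$. Thus each $\Delta_{\mu}$ is a nonzero linear form on the fiber, and a general point of the fiber is a singular point of $\init_{\sw}\Gr^{\circ}(d,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schoen}]
Condition \eqref{eq:corank} holds for $\sQ_{\sing}$, which is simple of rank $3$. It says that each nonbasis differs from some basis in one element, so it is preserved by duality. It is also preserved by free extension: a set of $d-1$ old elements has rank at least $d-2$, and the new element raises this rank by one.

So Proposition \ref{prop:cone} applies to $\sQ_{d,n}$, and $\Gr^{\circ}(d,n)$ is not sch\"on. A splitting of the ambient torus identifies $\Gr^{\circ}(d,n)$ with the product of $\pR(d,n)$ and a torus. Their initial degenerations differ by the same factor, so $\pR(d,n)$ is not sch\"on either.
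\end{proof}

\section{Concluding remarks}

Proposition \ref{prop:weights} places no bound on $n$, and its hypothesis is a linear program. Nevertheless, it cannot handle every $(3,10)$--matroid. Suppose there are ten lines and each element lies on exactly three of them, as in the Desargues configuration. The sum of $a(F)$ over the lines is then $3\,a([10])=9$, whereas \eqref{eq:weights} requires at least $10$. The same count rules out the configurations of type $11_3$. A proof by hand of the cases $n=10$ and $n=11$ of \cite[Theorem~1.1]{CL} therefore needs a further idea.

\begin{thebibliography}{99}

\bibitem{Alexeev} V.~Alexeev, \emph{Moduli of weighted hyperplane arrangements}, Birkh\"auser, 2015.

\bibitem{Cao} J.~Cao, \emph{Hodge theory for twisted log-differential forms}, arXiv:2602.14826.

\bibitem{Corey} D.~Corey, \emph{Initial degenerations of Grassmannians}, Selecta Math. (N.S.) \textbf{27} (2021).

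\bibitem{CL38} D.~Corey and D.~Luber, \emph{The Grassmannian of $3$-planes in $\C^8$ is sch\"on}, Algebr. Comb. \textbf{6} (2023).

\bibitem{CL} D.~Corey and D.~Luber, \emph{Singular matroid realization spaces}, arXiv:2307.11915.

\bibitem{DP} C.~De~Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{FM} B.~Fantechi and M.~Manetti, \emph{On the $T^1$-lifting theorem}, J. Algebraic Geom. \textbf{8} (1999), 31--39.

\bibitem{KKP} L.~Katzarkov, M.~Kontsevich and T.~Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. \textbf{78} (2008), 87--174.

\bibitem{KLP} L.~K\"uhne, D.~Luber and P.~Pokora, \emph{On the numerical Terao's conjecture and Ziegler pairs for line arrangements}, arXiv:2407.07070.

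\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Mnev} N.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346} (1988), 527--543.

\bibitem{NY} S.~Nazir and M.~Yoshinaga, \emph{On the connectivity of the realization spaces of line arrangements}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 921--937.

\bibitem{Oxley} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Vakil} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem{Ye} F.~Ye, \emph{Classification of moduli spaces of arrangements of nine projective lines}, Pacific J. Math. \textbf{265} (2013), 243--256.

\end{thebibliography}

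\end{document}
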